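\documentclass[10pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}

\title{Weyl's law for the Neumann--Poincar\'e operator in three dimensions:\\ an elementary proof by moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyanishi proved that the eigenvalues of the Neumann--Poincar\'e operator on the boundary $\G$ of a bounded $C^{2,\alpha}$ region in $\R^3$ satisfy
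$$
|\lambda_j|\sim\Big\{\frac{3W(\G)-2\pi\chi(\G)}{128\pi}\Big\}^{1/2}j^{-1/2},
$$
where $W$ is the Willmore energy and $\chi$ is the Euler characteristic. We give a short proof which uses no pseudo-differential operators and quotes no theorem on spectral asymptotics. We cut off the symmetric part of the kernel at distance $h$ from the diagonal, and find the traces of its powers as $h\to0$ by dominated convergence. The same proof counts positive and negative eigenvalues separately and extends to $C^{1,1}$ boundaries.
\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 47A75 (primary), 45C05, 58J50 (secondary)}

\noindent{\footnotesize {\bf Key words}. Neumann--Poincar\'e operator, Weyl's law, Method of moments, Willmore energy}

\section{Introduction and Results}

Seeking a harmonic function in the form of a double layer potential turns the Dirichlet problem into an integral equation on the boundary. The operator in that equation is the Neumann--Poincar\'e (NP) operator. For a bounded $C^{2,\alpha}$ region $\Omega\subset\R^3$ with boundary $\G$ and outer unit normal $n$, it acts on $L^2(\G)$ by
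$$
\K[\psi](x)=\frac1{4\pi}\int_\G\frac{\la y-x,n(y)\ra}{|x-y|^3}\,\psi(y)\,dS_y .
$$
It is compact and in general not self-adjoint, but its eigenvalues are real \cite{KPS}. We list the nonzero ones, with multiplicity, so that $|\lambda_0|\ge|\lambda_1|\ge\cdots$. Let $H$ be the mean curvature of $\G$, let $W(\G)=\int_\G H^2\,dS$ be its Willmore energy, and let $\chi(\G)$ be its Euler characteristic. This paper gives a new proof of the following result.

\begin{theorem}[Miyanishi \cite{Mi}]\label{main}
If $\Omega\subset\R^3$ is a bounded region of class $C^{2,\alpha}$, $\alpha>0$, then
$$
|\lambda_j|\sim\Big\{\frac{3W(\G)-2\pi\chi(\G)}{128\pi}\Big\}^{1/2}j^{-1/2}\qquad\text{as } j\to\infty .
$$
\end{theorem}

The proof in \cite{Mi} writes $\K$ in local charts as a pseudo-differential operator plus a Hilbert--Schmidt operator. It then relies on two substantial theories. The singular values come from the theorem of Birman and Solomyak on operators with nonsmooth symbols \cite{BS77,Gr}. The passage to eigenvalues uses the triangular representation of compact operators and a theorem on quasinilpotent operators. Miyanishi and Rozenblum \cite{MR} supplied the argument that assembles the charts. For $C^\infty$ boundaries they also treated each sign separately; see \cite{JKM} for remainder estimates on smooth, positively curved surfaces. Ponge \cite{Po1,Po2} has found softer proofs of the Birman--Solomyak theorem, which are set on smooth manifolds and use the spectral theory of elliptic pseudo-differential operators. Related asymptotics for weakly singular kernels are in \cite{Kac,Wi,BS70,RT}.

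Our proof needs neither of the two theories. From potential theory it takes only Plemelj's identity and the positivity of the single layer operator. Everything else that we quote is textbook material. We work with the real part $\B=\frac12(\K+\K^*)$, whose kernel is
\begin{equation}\label{b}
b(x,y)=\frac{\la x-y,\;n(x)-n(y)\ra}{8\pi|x-y|^3}.
\end{equation}
To count the eigenvalues larger than $\e h$, where $\e$ is small and $h\to0$, we split $b$ at the distance $|x-y|\approx h$. The far part is close to an operator of low rank and contributes $O(\e^{-1}h^{-2})$. The near part, magnified by $1/h$, tends to a convolution on the tangent plane. The traces of its powers show that it contributes the main term, of order $\e^{-2}h^{-2}$.

The tools have a long history. The method of moments is that of Szeg\H{o} and of Kac, Murdock and Szeg\H{o} \cite{KMS} for Toeplitz-type operators. Piecewise approximation of a kernel, and the perturbation argument that ends the proof, go back to Weyl \cite{We} and were developed by Birman and Solomyak (see \cite{BS70}). Symmetrization of compact operators is classical \cite{Kr,La,KPS}. The idea of using that $\K-\K^*$ is Hilbert--Schmidt, and the evaluation of the constant by Gauss--Bonnet, are from \cite{Mi}. Our contribution is to combine these so that no general asymptotic theorem is needed, together with the short proof of Proposition \ref{sym}.

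Section \ref{sec:prelim} fixes the notation and deals with the lack of self-adjointness. Section \ref{sec:approx} splits the kernel, and Section \ref{sec:weyl} computes the moments and completes the proof of Theorem \ref{main}. Section \ref{sec:appl} records two by-products, and Section \ref{sec:concl} contains closing remarks.

\section{Preliminaries and Notations}\label{sec:prelim}

We may assume $\alpha\le1$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $\Omega$ and on a cut-off function fixed in Section \ref{sec:approx}. We write $a_\pm=\max(\pm a,0)$ and $\widehat f(\xi)=\int f(u)e^{-i\la u,\xi\ra}du$.

\subsection{Surface geometry}\label{sec:geom}

Let $T_x$ be the tangent plane at $x\in\G$, regarded as a linear subspace of $\R^3$, and put
$$
Q_x(u)=\la u,\,dn_x(u)\ra,\qquad u\in T_x .
$$
This is the second fundamental form, signed so that the principal curvatures $\kappa_1,\kappa_2$ of a ball are positive. Define
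\begin{equation}\label{Cpm}
C_\pm=\frac1{128\pi^2}\int_\G\int_{\omega\in T_x,\,|\omega|=1}\big(Q_x(\omega)_\pm\big)^2\,d\omega\,dS_x .
\end{equation}
In principal axes $Q_x(\cos\theta,\sin\theta)=H+\frac12(\kappa_1-\kappa_2)\cos2\theta$, so $\int Q_x(\omega)^2d\omega=\pi(3H^2-\kappa_1\kappa_2)$. The Gauss--Bonnet formula $\int_\G\kappa_1\kappa_2\,dS=2\pi\chi(\G)$ now gives
\begin{equation}\label{GB}
C_++C_-=\frac{3W(\G)-2\pi\chi(\G)}{128\pi}.
\end{equation}
This number is positive, since $Q$ cannot vanish identically on a compact surface.

By compactness there is $r_0>0$ such that, for each $x\in\G$, the points of $\G$ at distance less than $r_0$ from $x$ lie in a piece of $\G$ of the form
$$
\gamma_x(u)=x+u+f_x(u)\,n(x),\qquad u\in T_x,\ |u|<r_0 .
$$
Here $f_x(0)=0$, $\nabla f_x(0)=0$, and the $f_x$ are uniformly bounded in $C^{2,\alpha}$. In particular $n$ is Lipschitz, and for $0<\delta\le1$ we can partition $\G$ into $O(\delta^{-2})$ Borel sets of diameter at most $\delta$. A ball of radius $r$ meets $\G$ in area $O(r^2)$, so
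\begin{equation}\label{radial}
\int_\G F(|x-y|)\,dS_y\lesssim\int_0^\infty F(r)\,r\,dr\qquad\text{for nonincreasing } F\ge0 .
\end{equation}
For $y=\gamma_x(u)$, Taylor's formula gives $2f_x(u)=-Q_x(u)+O(|u|^{2+\alpha})$ and $n(y)-n(x)=dn_x(u)+O(|u|^{1+\alpha})$. Hence
\begin{equation}\label{cancel}
\la y-x,\,n(x)+n(y)\ra=2f_x(u)+\la y-x,\,n(y)-n(x)\ra=O(|x-y|^{2+\alpha}).
\end{equation}

\subsection{Hilbert--Schmidt class}

For a compact operator $X$ and $t>0$, let $N(t,X)$ be the number of singular values greater than $t$. If $X$ is self-adjoint, let $N_\pm(t,X)$ be the number of eigenvalues of $\pm X$ greater than $t$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The following are standard consequences of the min--max principle \cite[Chapters 9 and 11]{BSbook}:
\begin{align}
N(s+t,X+Y)&\le N(s,X)+N(t,Y),\label{fan}\\
N_\pm(s+t,X+Y)&\le N_\pm(s,X)+N(t,Y)&&(X,Y\text{ self-adjoint}),\label{weyl}\\
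N(t,X)&\le\rank Y+t^{-2}\|X-Y\|_2^2 .\label{rank}
\end{align}
If $X$ is Hilbert--Schmidt, with singular values $s_j$, then
\begin{equation}\label{small}
t^2N(t,X)\le\sum_j\min(t^2,s_j^2)\to0\qquad\text{as } t\to0 .
\end{equation}

\begin{prop}\label{sym}
Let $K$ and $S$ be compact operators on a separable Hilbert space, with $S$ positive and injective. Suppose that $KS=SK^*$ and that $K-K^*$ is Hilbert--Schmidt. Then there is a self-adjoint Hilbert--Schmidt operator $E$ such that $A=\frac12(K+K^*)+E$ has the same nonzero eigenvalues as $K$, with the same geometric and algebraic multiplicities.
\end{prop}

\begin{proof}
Take an orthonormal basis with $Se_i=a_i^2e_i$, $a_i>0$, and let $(k_{ij})$ and $(k^*_{ij})$ be the matrices of $K$ and $K^*$. The hypothesis says that $k_{ij}a_j^2=a_i^2k^*_{ij}$. Therefore
$$
A_{ij}:=\frac{a_j}{a_i}\,k_{ij}=\frac{a_i}{a_j}\,k^*_{ij}=\frac{a_jk_{ij}+a_ik^*_{ij}}{a_i+a_j}.
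$$
The first two expressions show that $(A_{ij})$ is Hermitian. The third shows that $A_{ij}$ lies on the segment from $k_{ij}$ to $k^*_{ij}$, and so within $\frac12|k_{ij}-k^*_{ij}|$ of its midpoint. Thus $(A_{ij})$ is the matrix of a self-adjoint operator $A=\frac12(K+K^*)+E$ with $\|E\|_2\le\frac12\|K-K^*\|_2$.

By construction $S^{1/2}K^*=AS^{1/2}$ and $S^{1/2}A=KS^{1/2}$. So for $\lambda\ne0$ and $m\ge1$ the operator $S^{1/2}$ gives injections
$$
\ker(K^*-\lambda)^m\longrightarrow\ker(A-\lambda)^m\longrightarrow\ker(K-\lambda)^m .
$$
By the first, $K^*$ has only real eigenvalues, and hence so does $K$. For real $\lambda$ the two outer spaces have the same finite dimension by the Fredholm alternative, so all three dimensions agree.
\end{proof}

Formally $A=S^{-1/2}KS^{1/2}$. In \cite{MR} this operator is compared with the NP operator by symbolic calculus on a $C^\infty$ surface. The entrywise comparison above is in the spirit of the matrix arithmetic--geometric mean inequalities \cite{BD}.

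\section{NP operators as local convolutions}\label{sec:approx}

\subsection{NP operators and their truncations}

Let $\Sc$ be the single layer operator on $L^2(\G)$, with kernel $(4\pi|x-y|)^{-1}$. On the boundary of any bounded Lipschitz region in $\R^3$ it is compact, positive and injective, and it satisfies Plemelj's identity $\K\Sc=\Sc\K^*$ (see \cite{KPS} and \cite[Chapter 6]{St}). The operator $\K-\K^*$ has the kernel
\begin{equation}\label{skew}
\frac{\la y-x,\,n(x)+n(y)\ra}{4\pi|x-y|^3},
\end{equation}
which is $O(|x-y|^{\alpha-1})$ by \eqref{cancel}, and so is square integrable. By Proposition \ref{sym}, the $\lambda_j$ are the nonzero eigenvalues of a self-adjoint operator
\begin{equation}\label{A}
A=\B+E,\qquad \|E\|_2<\infty .
\end{equation}
Since $n$ is Lipschitz, the kernel \eqref{b} of $\B$ satisfies $|b(x,y)|\lesssim|x-y|^{-1}$.

Fix a real even function $\varphi\in C_0^\infty(-1,1)$ with $\varphi=1$ on $[-\frac12,\frac12]$. For $0<h\le1$ write
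$$
\B=\B_h+\Rc_h,\qquad\text{where $\B_h$ has the kernel}\quad b_h(x,y)=\varphi(|x-y|/h)\,b(x,y).
$$
Both parts are compact and self-adjoint.

\begin{lemma}\label{far}
For $0<t\le h\le1$ we have $N(t,\Rc_h)\lesssim(th)^{-1}$.
\end{lemma}

\begin{proof}
The kernel of $\Rc_h$ is
$$
R(x,y)=\la v(x-y),\,n(x)-n(y)\ra,\qquad v(z)=\big(1-\varphi(|z|/h)\big)\frac{z}{8\pi|z|^3}.
$$
On all of $\R^3$ we have $|v(z)|\lesssim(h+|z|)^{-2}$ and $|\nabla v(z)|\lesssim(h+|z|)^{-3}$. As $n$ is Lipschitz, it follows that
$$
|R(x,y)-R(x',y)|\lesssim\frac{|x-x'|}{(h+|x-y|)^2}\qquad\text{if } |x-x'|\le h .
$$
Partition $\G$ into $O(\delta^{-2})$ cells of diameter at most $\delta=\sqrt{th}\le h$, and mark a point in each. Let $Y$ have the kernel $R(x',y)$, where $x'$ is the marked point of the cell containing $x$. Then $\rank Y\lesssim\delta^{-2}$, and by \eqref{radial}
$$
\|\Rc_h-Y\|_2^2\lesssim\delta^2\int_0^\infty\frac{r\,dr}{(h+r)^4}\lesssim\frac{\delta^2}{h^2}.
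$$
Now \eqref{rank} gives $N(t,\Rc_h)\lesssim\delta^{-2}+\delta^2(th)^{-2}=2(th)^{-1}$.
\end{proof}

\subsection{Fourier transforms of the truncated kernels}

As we shall see, magnifying $b_h$ around $x$ produces the convolution kernel
$$
w_x(u)=\varphi(|u|)\,\frac{Q_x(u)}{8\pi|u|^3},\qquad u\in T_x .
$$
It is real, even and integrable. Its Fourier transform $p_x=\widehat{w_x}$ is therefore real, and it is bounded uniformly in $x$. For $\e>0$ put
$$
V_\pm(\e)=\frac1{4\pi^2}\int_\G\operatorname{area}\{\xi\in T_x:\ \pm p_x(\xi)>\e\}\,dS_x .
$$

\begin{lemma}\label{volume}
We have $\e^2V_\pm(\e)\to C_\pm$ as $\e\to0$.
\end{lemma}

\begin{proof}
Let $\omega\in T_x$ be a unit vector, let $\omega^\perp$ be its rotation by a right angle, and put $e_\theta=\omega^\perp\cos\theta+\omega\sin\theta$. Use the coordinates $u=re_\theta$ with $r\in\R$ and $|\theta|<\pi/2$. The Jacobian $|r|$ cancels the singularity of $w_x$, so for $\rho>0$
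$$
\rho\,p_x(\rho\omega)=\frac{\rho}{8\pi}\int_{-\pi/2}^{\pi/2}Q_x(e_\theta)\,\widehat\varphi(\rho\sin\theta)\,d\theta
=\frac1{8\pi}\int_{|s|<\pi\rho/2}Q_x(e_{s/\rho})\,\widehat\varphi\Big(\rho\sin\frac s\rho\Big)\,ds .
$$
The last integrand is $O((1+s^2)^{-1})$, because $|\rho\sin(s/\rho)|\ge2|s|/\pi$. Since $\int\widehat\varphi=2\pi$, dominated convergence gives
\begin{equation}\label{symbol}
|\rho\,p_x(\rho\omega)|\lesssim1,\qquad\lim_{\rho\to\infty}\rho\,p_x(\rho\omega)=\tfrac14Q_x(\omega^\perp).
\end{equation}
Substituting $\xi=(r/\e)\omega$ in the definition of $V_\pm$, we find
$$
\e^2V_\pm(\e)=\frac1{4\pi^2}\int_\G\int_{|\omega|=1}\int_0^\infty
\mathbf 1\Big\{r<\pm\frac r\e\,p_x\Big(\frac r\e\,\omega\Big)\Big\}\,r\,dr\,d\omega\,dS_x .
$$
By \eqref{symbol}, only a fixed bounded range of $r$ contributes, and the innermost integral tends to $\frac12\big(\frac14Q_x(\omega^\perp)_\pm\big)^2$. By bounded convergence the limit of the whole expression is \eqref{Cpm}.
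\end{proof}

\section{Weyl's law of truncated operators and NP operators}\label{sec:weyl}

\begin{lemma}\label{moments}
For every integer $m\ge4$,
$$
\lim_{h\to0}h^2\tr\,(\B_h/h)^m=\frac1{4\pi^2}\int_\G\int_{T_x}p_x(\xi)^m\,d\xi\,dS_x ,
$$
and the limit is finite.
\end{lemma}

\begin{proof}
The kernel $|x-y|^{-1}$ composed with itself has only a logarithmic singularity. Hence $\B_h^2$ and $\B_h^{m-2}$ are Hilbert--Schmidt, and the trace of their product is the absolutely convergent integral
$$
\tr\B_h^m=\int_{\G^m}\prod_{i=1}^m b_h(x_{i-1},x_i)\,dS_{x_1}\cdots dS_{x_{m-1}}\,dS_x,\qquad x_0=x_m=x .
$$
The integrand vanishes unless every $x_i$ is within $mh$ of $x$. So for $mh<r_0$ we may substitute $x_i=\gamma_x(hu_i)$, with $u_0=u_m=0$. Writing $J_x=(1+|\nabla f_x|^2)^{1/2}$, we get
\begin{equation}\label{cycle}
h^2\tr\,(\B_h/h)^m=\int_\G\int\prod_{i=1}^m\Big[h\,b_h\big(\gamma_x(hu_{i-1}),\gamma_x(hu_i)\big)J_x(hu_i)\Big]\,du_1\cdots du_{m-1}\,dS_x ,
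\end{equation}
where the inner integral is over $u_i\in T_x$ with $|u_i|<r_0/h$.

Fix $u\ne v$ in $T_x$. As $h\to0$,
$$
\frac{\gamma_x(hu)-\gamma_x(hv)}h\to u-v,\qquad\frac{n(\gamma_x(hu))-n(\gamma_x(hv))}h\to dn_x(u-v),\qquad J_x(hv)\to1 .
$$
By \eqref{b}, the $i$-th bracket in \eqref{cycle} therefore tends to $w_x(u_{i-1}-u_i)$ almost everywhere. Since $|\gamma_x(hu)-\gamma_x(hv)|\ge h|u-v|$, this bracket is also $O(g(u_{i-1}-u_i))$, where $g(u)=|u|^{-1}\mathbf 1\{|u|<1\}$.

Now $g\in L^1\cap L^{4/3}$, so by Young's inequality the convolution powers $g^{*k}$ with $k\ge2$ lie in $L^2$. Thus
$$
\int\prod_{i=1}^m g(u_{i-1}-u_i)\,du_1\cdots du_{m-1}=\la g^{*2},g^{*(m-2)}\ra_{L^2}<\infty .
$$
By dominated convergence, \eqref{cycle} tends to $\int_\G\la w_x^{*2},w_x^{*(m-2)}\ra_{L^2}\,dS_x$. Plancherel's theorem turns this into the stated limit.
\end{proof}

\begin{lemma}\label{near}
For all $\e>0$ outside a countable set, $h^2N_\pm(\e h,\B_h)\to V_\pm(\e)$ as $h\to0$.
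\end{lemma}

\begin{proof}
Let $\tau_j$ be the eigenvalues of $\B_h/h$. Define finite positive measures $\mu_h$ and $\mu$ on $\R$ by
$$
\int F\,d\mu_h=h^2\sum_j\tau_j^4F(\tau_j),\qquad
\int F\,d\mu=\frac1{4\pi^2}\int_\G\int_{T_x}p_x(\xi)^4F(p_x(\xi))\,d\xi\,dS_x .
$$
Schur's test and \eqref{radial} give $\|\B_h\|\le\sup_x\int_\G|b_h(x,y)|\,dS_y\lesssim h$, so all these measures are supported in one compact interval. By Lemma \ref{moments} every moment of $\mu_h$ tends to that of $\mu$. By the Weierstrass theorem, $\mu_h\to\mu$ weakly. Hence $\int F\,d\mu_h\to\int F\,d\mu$ for $F(\tau)=\tau^{-4}\mathbf 1\{\pm\tau>\e\}$, provided that its one discontinuity $\pm\e$ is not an atom of $\mu$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be as in \eqref{A}, so that $A-\B_h=\Rc_h+E$. Fix $\eta,\e\in(0,1)$, with $\e$ outside the countable set of Lemma \ref{near}, and put $t=\e h$. By \eqref{weyl},
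\begin{align*}
N_\pm((1+\eta)t,A)&\le N_\pm(t,\B_h)+N(\eta t,\Rc_h+E),\\
N_\pm((1-\eta)t,A)&\ge N_\pm(t,\B_h)-N(\eta t,\Rc_h+E).
\end{align*}
Multiply by $t^2$ and let $h\to0$. Lemma \ref{near} gives $t^2N_\pm(t,\B_h)\to\e^2V_\pm(\e)$. By \eqref{fan}, Lemma \ref{far} and \eqref{small},
$$
t^2N(\eta t,\Rc_h+E)\le t^2N(\eta t/2,\Rc_h)+t^2N(\eta t/2,E)=O(\e/\eta)+o(1).
$$
Consequently
\begin{align*}
\limsup_{t\to0}t^2N_\pm(t,A)&\le(1+\eta)^2\big(\e^2V_\pm(\e)+O(\e/\eta)\big),\\
\liminf_{t\to0}t^2N_\pm(t,A)&\ge(1-\eta)^2\big(\e^2V_\pm(\e)-O(\e/\eta)\big).
\end{align*}
Let $\e\to0$, using Lemma \ref{volume}, and then let $\eta\to0$. Since the $\lambda_j$ are the nonzero eigenvalues of $A$, we obtain
\begin{equation}\label{signed}
\lim_{t\to0}\,t^2\,\#\{j:\ \pm\lambda_j>t\}=C_\pm .
\end{equation}
Adding the two signs gives $\#\{j:|\lambda_j|>t\}\sim(C_++C_-)\,t^{-2}$, which is equivalent to $|\lambda_j|\sim(C_++C_-)^{1/2}j^{-1/2}$. The constant is given by \eqref{GB}.
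\end{proof}

\section{Applications}\label{sec:appl}

Let $\lambda_j^+$ and $\lambda_j^-$ be the positive and the negative eigenvalues of $\K$, each ordered by decreasing modulus. If a list is finite we continue it by zeros. Formula \eqref{signed} can then be restated as follows.

\begin{cor}\label{cor:signed}
For a bounded $C^{2,\alpha}$ region in $\R^3$,
\begin{equation}\label{pm}
\lim_{j\to\infty}j^{1/2}\lambda_j^\pm=\pm C_\pm^{1/2}.
\end{equation}
In particular, if some principal curvature is negative at some point, then $\K$ has infinitely many negative eigenvalues.
\end{cor}

This law was conjectured in Section 6 of the arXiv version of \cite{Mi} and proved for $C^\infty$ boundaries in \cite{MR}, where the curvatures carry the opposite sign.

For $C^{1,1}$ boundaries, Fukushima, Kang and Miyanishi \cite{FKM} proved that $|\lambda_j|=o(j^{-1/2+\delta})$ for all $\delta>0$. They asked, for $C^{1,\alpha}$ boundaries in general, whether the $O$-estimate with the critical exponent holds. One more computation settles the case $C^{1,1}$.

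\begin{cor}
Formula \eqref{pm} holds for every bounded $C^{1,1}$ region in $\R^3$, with $Q_x$ in \eqref{Cpm} defined for almost every $x$. In particular $|\lambda_j|=O(j^{-1/2})$.
\end{cor}

\begin{proof}
The normal $n$ is still Lipschitz, so $dn_x$ exists almost everywhere by Rademacher's theorem and is bounded. The proof of Lemma \ref{moments} differentiates $n$ only at the base point $x$. Hence the proof of \eqref{signed} applies unchanged once we know that the kernel \eqref{skew} is square integrable.

It suffices to check this when $x=(u,f(u))$ and $y=(u+z,f(u+z))$ range over a bounded piece of the graph of a compactly supported $f\in C^{1,1}(\R^2)$. There $n=(-\nabla f,1)/J$, where $J=(1+|\nabla f|^2)^{1/2}$. Since $1/J$ is Lipschitz and $\la y-x,n(y)\ra=O(|z|^2)$, we have
\begin{gather*}
\la y-x,\,n(x)+n(y)\ra=D(u,z)/J(u)+O(|z|^3),\\
D(u,z)=2f(u+z)-2f(u)-\la z,\nabla f(u+z)+\nabla f(u)\ra .
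\end{gather*}
The term $O(|z|^3)$ contributes a bounded kernel. The Fourier transform of $D$ in $u$ is $M(\la z,\xi\ra)\widehat f(\xi)$, where $M(s)=2(e^{is}-1)-is(e^{is}+1)$ satisfies $|M(s)|\lesssim\min(|s|,|s|^3)$. By Plancherel's theorem and the substitution $r=|z||\xi|$,
$$
\iint\frac{|D(u,z)|^2}{|z|^6}\,du\,dz\lesssim\int_0^\infty\frac{\min(r^2,r^6)}{r^5}\,dr\int|\xi|^4|\widehat f(\xi)|^2\,d\xi .
$$
This is finite because $\nabla^2f\in L^2(\R^2)$.
\end{proof}

\section{Conclusion and discussions}\label{sec:concl}

Weyl's law for the NP operator follows from an entrywise comparison of two matrices, a piecewise constant approximation, and the method of moments. Curvature enters because the kernel \eqref{b} contains a difference quotient of the Gauss map, and the proof needs that map only to be Lipschitz.

The constants $C_\pm$ remain finite when the second fundamental form is merely square integrable. It is natural to ask whether \eqref{pm} holds for Lipschitz surfaces with this property. Our argument does not decide this, because Lemmas \ref{far}, \ref{moments} and \ref{near} use a pointwise bound on the curvature.

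\begin{thebibliography}{99}

\bibitem{BD} R. Bhatia and C. Davis, More matrix forms of the arithmetic-geometric mean inequality, SIAM J. Matrix Anal. Appl. 14 (1993), 132--136.

\bibitem{BS70} M. Sh. Birman and M. Z. Solomyak, Asymptotic behavior of the spectrum of weakly polar integral operators, Math. USSR-Izv. 4 (1970), 1151--1168.

\bibitem{BS77} M. Sh. Birman and M. Z. Solomyak, Asymptotic behavior of the spectrum of pseudodifferential operators with anisotropically homogeneous symbols, Vestnik Leningrad. Univ. (1977), no. 13, 13--21.

\bibitem{BSbook} M. Sh. Birman and M. Z. Solomyak, {\it Spectral Theory of Self-Adjoint Operators in Hilbert Space}, Reidel, Dordrecht, 1987.

\bibitem{FKM} S. Fukushima, H. Kang and Y. Miyanishi, Decay rate of the eigenvalues of the Neumann--Poincar\'e operator, arXiv:2304.04772.

\bibitem{Gr} G. Grubb, Spectral asymptotics for nonsmooth singular Green operators, Comm. Partial Differential Equations 39 (2014), 530--573.

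\bibitem{JKM} Y.-G. Ji, D. Kawagoe and Y. Miyanishi, Precise eigenvalue asymptotics for electrostatic layer potential operators, arXiv:2611.22269.

\bibitem{Kac} M. Kac, Distribution of eigenvalues of certain integral operators, Michigan Math. J. 3 (1955--56), 141--148.

\bibitem{KMS} M. Kac, W. L. Murdock and G. Szeg\H{o}, On the eigen-values of certain Hermitian forms, J. Rational Mech. Anal. 2 (1953), 767--800.

\bibitem{KPS} D. Khavinson, M. Putinar and H. S. Shapiro, Poincar\'e's variational problem in potential theory, Arch. Ration. Mech. Anal. 185 (2007), 143--184.

\bibitem{Kr} M. G. Krein, Compact linear operators on functional spaces with two norms, Integral Equations Operator Theory 30 (1998), 140--162 (translation of a paper of 1947).

\bibitem{La} P. D. Lax, Symmetrizable linear transformations, Comm. Pure Appl. Math. 7 (1954), 633--647.

\bibitem{Mi} Y. Miyanishi, Weyl's law for the eigenvalues of the Neumann--Poincar\'e operators in three dimensions: Willmore energy and surface geometry, Adv. Math. 406 (2022), 108547; arXiv:1806.03657.

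\bibitem{MR} Y. Miyanishi and G. Rozenblum, Eigenvalues of the Neumann--Poincar\'e operator in dimension 3: Weyl's law and geometry, St. Petersburg Math. J. 31 (2020), 371--386.

\bibitem{Po1} R. Ponge, Connes' integration and Weyl's laws, arXiv:2107.01242.

\bibitem{Po2} R. Ponge, A noncommutative geometric approach to Birman--Solomyak's Weyl laws, with applications to Connes' trace theorem, arXiv:2612.02054.

\bibitem{RT} G. Rozenblum and G. Tashchiyan, Spectral estimates and asymptotics for integral operators on singular sets, J. Math. Sci. 268 (2022), 493--508.

\bibitem{St} O. Steinbach, {\it Numerical Approximation Methods for Elliptic Boundary Value Problems}, Springer, New York, 2008.

\bibitem{We} H. Weyl, Das asymptotische Verteilungsgesetz der Eigenwerte linearer partieller Differentialgleichungen, Math. Ann. 71 (1912), 441--479.

\bibitem{Wi} H. Widom, Asymptotic behavior of the eigenvalues of certain integral equations, Trans. Amer. Math. Soc. 109 (1963), 278--295.

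\end{thebibliography}

\end{document}
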